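# Degree-robust cut discontinuous Galerkin methods for elliptic boundary value and interface problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gürkan and Massing proved error and condition number estimates for a stabilized cut discontinuous Galerkin method, with constants that are independent of the cut but depend on the polynomial degree $p$. We show that, with a different stabilization, their estimates hold with $h/p$ in place of the mesh size $h$ and with constants independent of $p$. The convergence rates are optimal in both $h$ and $p$, and the condition number is $O(p^2h^{-2})$. The domain need only be Lipschitz, and the mesh need not resolve it. We also prove that no local ghost penalty satisfies the original abstract assumptions with constants subexponential in $p$. Nevertheless, one further local penalty gives the optimal rates and the same condition number bound in a Legendre basis that does not depend on the geometry. For interface problems we obtain an $hp$-optimal energy estimate that is uniform in the contrast.

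*Keywords:* discontinuous Galerkin, cut finite element method, $hp$-version, ghost penalty, condition number, a priori error estimates

## 1. Introduction

### 1.1. Background

Unfitted finite element methods let the boundary cut through a simple background mesh. Since this mesh may be coarse, it is natural to gain accuracy by raising the polynomial degree. The usual stability analysis, however, continues polynomials from the physical domain to whole elements, and the cost of this continuation is exponential in the degree. We ask whether an unfitted method can be sparse, optimally convergent and well conditioned, uniformly in the mesh size, the degree and the cut.

### 1.2. Earlier work

Unfitted Nitsche methods go back to Hansbo and Hansbo [11], and ghost penalties were developed by Burman [3]. Gürkan and Massing [10] combined ghost penalties with the symmetric interior penalty method. For a $C^2$ boundary resolved by the mesh, and under four assumptions EP1–EP4 on the penalty, they proved $h$-optimal error estimates and an $O(h^{-2})$ condition number bound. Yang [25] treated unfitted interface problems with solutions of low regularity at fixed degree. For a survey of conditioning, see [19].

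Degree-explicit estimates for interface problems were obtained by Massjung [15], Wu and Xiao [24], and Chen and Liu [6]. These estimates are suboptimal in $p$. In two dimensions, Chen and Liu merge cells and obtain an energy estimate that loses $p^{1/2}$. Up to a logarithm, their condition number is $O(p^3(N-N^\Gamma)+p^4N^\Gamma)$ for $N$ elements of which $N^\Gamma$ are cut, provided the relative deviation of the interface from its chords is $O(p^{-2})$. Badia, Neiva and Verdugo [2] avoid high-order extrapolation by modifying the trial space. Cangiani, Dong and Georgoulis [5] prove $hp$ inverse estimates on general curved elements.

The closest result is that of Burman, Hansbo, Larson and Larsson [4]. For continuous elements, a $C^2$ boundary and sufficiently small $h$, they prove coercivity uniformly in $p$ with the penalty $p^2/h$. Their error bounds lose $p^{1/2}$ in the energy norm and $p$ in the $L^2$ norm. They obtain exponential convergence on sufficiently fine meshes, and they leave conditioning as a separate issue. With the penalty $p^2/h$, suboptimality in $p$ occurs even on fitted meshes [8].

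### 1.3. Novel contributions and outline of this paper

Let $u\in H^s(\Omega)$ and $r=\min\{s,p+1\}$. For the method of Section 2.3, with stiffness matrix $\mathcal A$, we prove
$$
|\!|\!|u-u_h|\!|\!|\lesssim \frac{h^{r-1}}{p^{s-1}},\qquad
\|u-u_h\|_\Omega\lesssim \frac{h^{r}}{p^{s}},\qquad
\operatorname{cond}(\mathcal A)\lesssim \frac{p^2}{h^2}.
$$
These are Theorems 2.7 and 2.8. The first and third bounds hold on every Lipschitz domain. The second uses $H^2$ regularity of the dual problem, and we also give its version for Lipschitz domains. The range is $s\ge 3/2$, which includes every solution with source in $L^2$ and boundary data in $H^1$. Analytic solutions are approximated exponentially on every mesh.

Theorem 2.8 uses a locally orthonormalized basis, or block Jacobi scaling. Section 2.7 treats bases that ignore the geometry. Theorem 2.10 shows that the assumptions of [10] cannot give polynomial dependence on $p$, and that the penalties used there lead to exponentially large condition numbers. Theorem 2.11 recovers all three bounds above in a Legendre basis. Section 3 treats interface problems.

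Several ingredients are known. Volume penalties on differences of extended polynomials are due to Preuß [20]. We integrate them over the physical domain only and weight them at the scale $h/p$. The least-squares terms, and their use through Green's formula, were introduced for $C^1$ splines by Elfverson, Larson and Larsson [7]. We also use partitions of unity as in [17], conforming companions as in [9, 25], and estimates along inward segments as in [4].

Our stabilization acts on all elements and couples more than face neighbors. As in [4, 10], the analysis assumes exact integration. We report no numerical experiments.

## 2. Elliptic boundary value problems

### 2.1. Basic notation

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain with boundary $\Gamma$, outer normal $n$ and tangential gradient $\nabla_\Gamma$. We write $\|\cdot\|_{s,D}$ for the $H^s(D)$ norm, and $(\cdot,\cdot)_D$, $\|\cdot\|_D$ for the $L^2(D)$ product and norm. Derivatives of piecewise functions are taken elementwise. For a positive semidefinite form $t$, set $|v|_t^2=t(v,v)$.

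The constant in $a\lesssim b$ may depend on $\Omega$, the mesh regularity, the Sobolev index and, once it is fixed, the penalty parameter. It never depends on $h$, $p$ or the position of the mesh.

Let $E$ be Stein's extension operator, which is bounded from $H^s(\Omega)$ to $H^s(\mathbb R^d)$ for all $s\ge0$ [22].

Since $\Omega$ is Lipschitz, there are finitely many open sets $U_i$ covering $\overline\Omega$, open spherical caps $C_i$ with centers $e_i$, and $r_0>0$ such that
$$
x+te\in\Omega\qquad\text{for }x\in\overline\Omega\cap U_i,\quad e\in C_i,\quad 0<t<2r_0. \tag{2.1}
$$
Moreover, $\Gamma\cap U_i$ is empty or a Lipschitz graph over an open subset of $e_i^\perp$.

### 2.2. Poisson problem

Given $f\in L^2(\Omega)$ and $g\in H^1(\Gamma)$, we consider
$$
-\Delta u=f\ \text{ in }\Omega,\qquad u=g\ \text{ on }\Gamma. \tag{2.2}
$$
The weak solution belongs to
$$
H=\{u\in H^1(\Omega):\ \Delta u\in L^2(\Omega),\ u|_\Gamma\in H^1(\Gamma)\}\supset H^2(\Omega).
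$$
Put $M_s(u)=\|u\|_{s,\Omega}+\|\Delta u\|_\Omega+\|u\|_{1,\Gamma}$. For $s\ge2$ we have $M_s(u)\lesssim\|u\|_{s,\Omega}$.

A harmonic function with trace in $H^1(\Gamma)$ lies in $H^{3/2}(\Omega)$, and the nontangential maximal function of its gradient lies in $L^2(\Gamma)$. Both norms are bounded by the $H^1(\Gamma)$ norm of the trace [12, 13, 18, 23]. Subtracting a Newtonian potential, which lies in $H^2(\Omega)$, gives
$$
\|u\|_{3/2,\Omega}+\max_i\sup_{0<t<r_0}\|\nabla u(\cdot+te_i)\|_{\Gamma\cap U_i}
\lesssim\|\Delta u\|_\Omega+\|u\|_{1,\Gamma},\qquad u\in H. \tag{2.3}
$$
We need this only at the endpoint $s=3/2$.

### 2.3. A cut discontinuous Galerkin method for the Poisson problem

Take a conforming, shape-regular, quasi-uniform mesh of $\mathbb R^d$ by closed simplices, with maximal diameter $h\le1$. The active mesh $\mathcal T_h$ consists of the elements that meet $\Omega$, and $\mathcal F_h$ consists of the faces that meet $\Omega$. For $p\ge1$ set
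$$
\varepsilon=h/p,\qquad V_h=\{(v_T)_{T\in\mathcal T_h}:\ v_T\in\mathbb P_p(\mathbb R^d)\}.
$$

The patch $\omega_T$ is the union of the sets $T'\cap\Omega$ with $T'\cap T\ne\emptyset$. It lies in the axis-parallel cube $Q_T$ of side $4h$ centered at the barycenter of $T$. We write $2Q_T$ and $3Q_T$ for concentric dilates. Each of these families of sets has bounded overlap. Fix $c_0\in(0,r_0]$ such that disjoint elements have distance at least $c_0h$. Then
$$
\{x\in\Omega:\operatorname{dist}(x,T)<c_0h\}\subset\omega_T. \tag{2.4}
$$

A family $w=(w_T)$ of functions on $\Omega$ determines a piecewise function, also called $w$, which equals $w_T$ on $T\cap\Omega$. Traces on $\Gamma$ are taken from the physical side. A single function $u$ is identified with the family $u_T=u$. In this sense we put $W=H+V_h$. On a face with normal $n$ pointing from $T^+$ to $T^-$, let $[w]=w_{T^+}-w_{T^-}$ and $\{w\}=\frac12(w_{T^+}+w_{T^-})$.

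We use the weighted inner product
$$
\langle v,w\rangle_{\varepsilon,D}=\sum_{j=0}^2\varepsilon^{2j-2}(D^jv,D^jw)_D,
$$
with norm $\|\cdot\|_{\varepsilon,D}$, and we set $\|w\|_*^2=\sum_T\|w_T\|_{\varepsilon,\omega_T}^2$. The ghost penalty compares each element polynomial with its neighbors inside $\Omega$:
$$
g_h(v,w)=\sum_{T\in\mathcal T_h}\langle v_T-v,\ w_T-w\rangle_{\varepsilon,\omega_T}. \tag{2.5}
$$
It is defined on $W$, because the component in $H$ cancels. The remaining forms are
$$
\begin{aligned}
b_h(v,w)&=(\{\partial_nv\},[w])_{\mathcal F_h\cap\Omega}+(\partial_nv,w)_\Gamma,\\
s_h^\circ(v,w)&=g_h(v,w)+\varepsilon^{-1}([v],[w])_{\mathcal F_h\cap\Omega}+\varepsilon^2(\Delta v,\Delta w)_\Omega,\\
j_\Gamma(v,w)&=\varepsilon^{-1}(v,w)_\Gamma+\varepsilon(\nabla_\Gamma v,\nabla_\Gamma w)_\Gamma,
\end{aligned}
$$
and $s_h=s_h^\circ+j_\Gamma$. For a parameter $\beta>0$ let
$$
\begin{aligned}
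A_h(v,w)&=(\nabla v,\nabla w)_\Omega-b_h(v,w)-b_h(w,v)+\beta s_h(v,w),\\
l_h(w)&=(f,w)_\Omega-(\partial_nw,g)_\Gamma+\beta j_\Gamma(g,w)-\beta\varepsilon^2(f,\Delta w)_\Omega.
\end{aligned}
$$
The method is to find $u_h\in V_h$ such that
$$
A_h(u_h,w)=l_h(w)\qquad\forall w\in V_h. \tag{2.6}
$$
The jump penalty is thus $\beta p/h$, rather than the usual $\beta p^2/h$. The energy norm is
$$
|\!|\!|v|\!|\!|^2=\|\nabla v\|_\Omega^2+|v|_{s_h}^2.
$$

### 2.4. Stability properties

Let $\Sigma_T=(\partial T\cap\Omega)\cup(T\cap\Gamma)$.

**Lemma 2.1.** *For $w\in H^1(\Omega)$ and $q\in\mathbb P_p$,*
$$
\|w\|_{\Sigma_T}^2\lesssim\varepsilon^{-1}\|w\|_{\omega_T}^2+\varepsilon\|\nabla w\|_{\omega_T}^2, \tag{2.7}
$$
$$
\|\nabla q\|_{T\cap\Omega}\lesssim p^2h^{-1}\|q\|_{\omega_T}. \tag{2.8}
$$

*Proof.* Cover $\Sigma_T$ by the pieces $S=T\cap\Gamma\cap U_i$ and $S=F\cap\Omega\cap U_i$, where $F$ is a face of $T$. In the first case take $e=e_i$. In the second, choose $e\in C_i$ with $|e\cdot n_F|\gtrsim1$.

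The map $(x,t)\mapsto x+te$ is injective on $S\times(0,c_0\varepsilon)$ and has Jacobian $\gtrsim1$. Its image lies in $\omega_T$ by (2.1) and (2.4). For smooth $w$, integrate
$$
|w(x)|^2\lesssim\int_0^{c_0\varepsilon}\big(\varepsilon^{-1}|w|^2+\varepsilon|\nabla w|^2\big)(x+te)\,dt \tag{2.9}
$$
over $S$. Density gives (2.7).

For (2.8), fix $e\in C_i$ and let
$$
D=\{x+te:\ x\in T\cap\Omega\cap U_i,\ 0\le t<c_0h\}\subset\omega_T.
$$
Every component of the intersection of $D$ with a line parallel to $e$ is an interval $I$ of length at least $c_0h$. Markov's inequality $\|q'\|_I\lesssim p^2|I|^{-1}\|q\|_I$ and Fubini's theorem give $\|\partial_eq\|_D\lesssim p^2h^{-1}\|q\|_D$. Apply this to $d$ fixed independent directions in each $C_i$. ∎

Applying (2.7) to $w_T$ and $\nabla w_T$, and using bounded overlap, we get
$$
|\!|\!|w|\!|\!|\lesssim\|w\|_*\qquad\text{if all }w_T\in H^2(\Omega). \tag{2.10}
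$$

Next we show that $s_h$ controls the distance to $H_0^1(\Omega)$ in the norm
$$
N(z)^2=\varepsilon^{-2}\|z\|_\Omega^2+\|\nabla z\|_\Omega^2+\varepsilon^{-1}\sum_T\|z_T\|_{\Sigma_T}^2.
$$

**Lemma 2.2.** *(a) There is a linear map $w\mapsto\tilde w$ from $W$ to $H$ such that*
$$
N(w-\tilde w)^2+\varepsilon\sum_T\|\nabla(w_T-\tilde w)\|_{\Sigma_T}^2\lesssim|w|_{g_h}^2.
$$

*(b) There is a linear map $\mathcal L:H^1(\Gamma)\to H^1(\Omega)$ with $(\mathcal L\mu)|_\Gamma=\mu$ and $N(\mathcal L\mu)\lesssim|\mu|_{j_\Gamma}$.*

*(c) The family $Zw=w-\tilde w+\mathcal L(\tilde w|_\Gamma)$ satisfies $w-Zw\in H_0^1(\Omega)$ and $N(Zw)\lesssim|w|_{s_h}$.*

*Proof.* (a) Choose a smooth partition of unity $\{\varphi_T\}$ on $\overline\Omega$, with $|D^j\varphi_T|\lesssim h^{-j}$ for $j\le2$, such that $\varphi_T$ vanishes at distance at least $c_0h/2$ from $T$. Put $\tilde w=\sum_T\varphi_Tw_T$. Then
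$$
\tilde w-w=\sum_T\varphi_T(w_T-w).
$$
Since $h^{-1}\le\varepsilon^{-1}$, the product rule and (2.4) give $\|\tilde w-w\|_{\varepsilon,\Omega}\lesssim|w|_{g_h}$. The triangle inequality on each patch then gives $\|w-\tilde w\|_*\lesssim|w|_{g_h}$. Each $w_T-\tilde w$ is smooth. Apply (2.7) to it and to its gradient.

(b) Let $\{\eta_i\}$ be a fixed Lipschitz partition of unity on $\Gamma$, with $\eta_i$ compactly supported in $\Gamma\cap U_i$. For $x\in\Gamma\cap U_i$ and $0<t<2r_0$ define
$$
(\mathcal L_i\mu)(x+te_i)=(\eta_i\mu)(x)\,\big(1-t/(c_0\varepsilon)\big)_+,
$$
and extend by zero to $\Omega$. The coordinates $(x,t)$ are bi-Lipschitz. Hence $\mathcal L=\sum_i\mathcal L_i$ has the right trace and satisfies
$$
\varepsilon^{-2}\|\mathcal L\mu\|_\Omega^2+\|\nabla\mathcal L\mu\|_\Omega^2
\lesssim\varepsilon^{-1}\|\mu\|_\Gamma^2+\varepsilon\|\nabla_\Gamma\mu\|_\Gamma^2.
$$
The terms on $\Sigma_T$ are bounded by (2.7).

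(c) The function $w-Zw=\tilde w-\mathcal L(\tilde w|_\Gamma)$ has zero trace. By (a), $|\tilde w|_{j_\Gamma}\lesssim|w|_{j_\Gamma}+|w|_{g_h}$. Now combine (a) and (b). ∎

**Corollary 2.3 (Poincaré inequality).** *For $w\in W$,*
$$
\|w\|_\Omega^2+\sum_T\|w_T\|_{1,\omega_T}^2\lesssim|\!|\!|w|\!|\!|^2.
$$

*Proof.* Friedrichs' inequality for $w-Zw$ and Lemma 2.2(c) bound the first term. For the second, write $w_T=w+(w_T-w)$. ∎

In particular, $|\!|\!|\cdot|\!|\!|$ is a norm on $V_h$.

The reduced boundary of $T\cap\Omega$ consists, up to null sets, of $\partial T\cap\Omega$ and the part of $\Gamma$ that has $T$ on its physical side [14, Theorem 16.3]. For families with $v_T\in H^2(\Omega)$ and $z_T\in H^1(\Omega)$, the Gauss–Green theorem and density therefore give
$$
b_h(v,z)=(\nabla v,\nabla z)_\Omega+(\Delta v,z)_\Omega-([\partial_nv],\{z\})_{\mathcal F_h\cap\Omega}. \tag{2.11}
$$
The families $w$ and $Zw$ have the same jumps and boundary values. Thus
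$$
b_h(v,w)=(\nabla v,\nabla Zw)_\Omega+(\Delta v,Zw)_\Omega-([\partial_nv],\{Zw\})_{\mathcal F_h\cap\Omega}. \tag{2.12}
$$
The right-hand side makes sense for all $v,w\in W$, since $v_{T^+}-v_{T^-}$ is a polynomial. We use it to extend $b_h$ and $A_h$ to $W\times W$. The operator $Z$ enters only the analysis.

**Proposition 2.4.** *There is $\beta_0$, depending only on $\Omega$ and the mesh regularity, such that for $\beta\ge\beta_0$ and $v,w\in W$,*
$$
A_h(v,v)\ge\tfrac12|\!|\!|v|\!|\!|^2,\qquad
|A_h(v,w)|\lesssim|\!|\!|v|\!|\!|\;|\!|\!|w|\!|\!|.
$$

*Proof.* Lemma 2.2(a) gives $\varepsilon^{1/2}\|[\partial_nv]\|_{\mathcal F_h\cap\Omega}\lesssim|v|_{g_h}$. Also $\varepsilon\|\Delta v\|_\Omega\le|v|_{s_h}$. By (2.12) and Lemma 2.2(c),
$$
|b_h(v,w)|\le C_b\,|\!|\!|v|\!|\!|\;|w|_{s_h}, \tag{2.13}
$$
with $C_b$ independent of $\beta$. This proves continuity. Young's inequality gives
$$
A_h(v,v)\ge\tfrac12|\!|\!|v|\!|\!|^2+(\beta-1-2C_b^2)|v|_{s_h}^2.
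$$
Take $\beta_0=1+2C_b^2$. ∎

From now on $\beta\ge\beta_0$ is fixed.

### 2.5. A priori error analysis

**Lemma 2.5 (Galerkin orthogonality).** *The solution of (2.2) satisfies $A_h(u,w)=l_h(w)$ for all $w\in V_h$.*

*Proof.* Since $w-Zw\in H_0^1(\Omega)$, formula (2.12) gives
$$
(\nabla\phi,\nabla w)_\Omega-b_h(\phi,w)=-(\Delta\phi,w)_\Omega,\qquad\phi\in H,\ w\in W. \tag{2.14}
$$
Take $\phi=u$. For $w\in V_h$ we also have $b_h(w,u)=(\partial_nw,g)_\Gamma$ and $s_h(u,w)=j_\Gamma(g,w)-\varepsilon^2(f,\Delta w)_\Omega$. ∎

For integers $k\ge2$, let $\|w\|_{k,h,D}=\sum_{j\le k}h^j\|D^jw\|_D$. On the unit cube, every $w\in H^k$ has an approximation $q\in\mathbb P_p$ with $\|w-q\|_j\le C_kp^{j-k}\|w\|_k$ for $0\le j\le k$ [1, 16]. After scaling to a cube $Q$ of side comparable to $h$, this gives
$$
\inf_{q\in\mathbb P_p}\|w-q\|_{\varepsilon,Q}\lesssim\varepsilon^{-1}p^{-k}\|w\|_{k,h,Q}. \tag{2.15}
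$$

**Lemma 2.6.** *Let $u\in H\cap H^s(\Omega)$, $s\ge3/2$, and $r=\min\{s,p+1\}$. Then*
$$
\inf_{v\in V_h}|\!|\!|u-v|\!|\!|\lesssim h^{r-1}p^{1-s}M_s(u).
$$

*Proof. Step 1: integer $s\ge2$.* By the Bramble–Hilbert lemma there is $q\in\mathbb P_{r-1}$ with $\|Eu-q\|_{s,h,Q_T}\lesssim h^r\|Eu\|_{s,Q_T}$. Apply (2.15) to $Eu-q$ and sum the squares over $T$. This gives
$$
\inf_{v\in V_h}\|u-v\|_*\lesssim h^{r-1}p^{1-s}\|u\|_{s,\Omega}, \tag{2.16}
$$
and the claim follows from (2.10).

*Step 2: real $s\ge2$.* The left side of (2.16) is a seminorm in $u$, and $r$ is affine in $s$ between consecutive integers. The $K$-method of interpolation extends (2.16) to these $s$.

*Step 3: $3/2\le s<2$.* Split $Eu=\sum_{j\ge0}u_j$ into dyadic frequency bands and let $u^\varepsilon=\sum_{2^j\le1/\varepsilon}u_j$. Plancherel's theorem gives
$$
\varepsilon^{-1}\|u-u^\varepsilon\|_\Omega+\|u-u^\varepsilon\|_{1,\Omega}+\varepsilon\|u^\varepsilon\|_{2,\Omega}
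\lesssim\varepsilon^{s-1}\|u\|_{s,\Omega}.
$$
By Step 1, $u^\varepsilon$ can be approximated with error $\lesssim\varepsilon^{s-1}\|u\|_{s,\Omega}$. Together with (2.7) and $\varepsilon\|\Delta u\|_\Omega\le\varepsilon^{s-1}M_s(u)$, the last display bounds every term of $|\!|\!|u-u^\varepsilon|\!|\!|$ except $\varepsilon^{1/2}\|\nabla_\Gamma(u-u^\varepsilon)\|_\Gamma$.

If $s>3/2$, the multiplicative trace inequality gives $\|u_j\|_{1,\Gamma}\lesssim2^{j(3/2-s)}\|u\|_{s,\Omega}$. Summing over $2^j>1/\varepsilon$ bounds the remaining term.

If $s=3/2$, apply (2.9) to $\nabla u^\varepsilon$ and use (2.3):
$$
\begin{aligned}
\varepsilon\|\nabla u^\varepsilon\|_\Gamma^2
&\lesssim\sum_i\int_0^{c_0\varepsilon}\|\nabla u(\cdot+te_i)\|_{\Gamma\cap U_i}^2\,dt
+\|\nabla(u-u^\varepsilon)\|_\Omega^2+\varepsilon^2\|u^\varepsilon\|_{2,\Omega}^2\\
&\lesssim\varepsilon M_{3/2}(u)^2.
\end{aligned}
$$
Since $\|\nabla_\Gamma u\|_\Gamma\le M_{3/2}(u)$, the proof is complete. ∎

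Let $\sigma\in[1/2,1]$ be such that $\|\phi\|_{1+\sigma,\Omega}\lesssim\|\Delta\phi\|_\Omega$ for all $\phi\in H\cap H_0^1(\Omega)$. By (2.3), $\sigma=1/2$ is always admissible. For convex or $C^{1,1}$ domains, including those of [10], one may take $\sigma=1$.

**Theorem 2.7 (A priori error estimates).** *The solutions of (2.2) and (2.6) satisfy*
$$
|\!|\!|u-u_h|\!|\!|\lesssim\inf_{v\in V_h}|\!|\!|u-v|\!|\!|. \tag{2.17}
$$
*If $u\in H^s(\Omega)$ with $s\ge3/2$, which always holds for $s=3/2$, and $r=\min\{s,p+1\}$, then*
$$
|\!|\!|u-u_h|\!|\!|\lesssim\frac{h^{r-1}}{p^{s-1}}M_s(u),\qquad
\|u-u_h\|_\Omega\lesssim\Big(\frac hp\Big)^{\sigma}\frac{h^{r-1}}{p^{s-1}}M_s(u). \tag{2.18}
$$
*If $u$ is real analytic near $\overline\Omega$, there are $C,b>0$, independent of $h$, $p$ and the cut, such that $|\!|\!|u-u_h|\!|\!|\le Ch^{-1/2}e^{-bp}$.*

*Proof.* Proposition 2.4, Lemma 2.5 and Céa's lemma give (2.17). Lemma 2.6 then gives the energy estimate.

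Let $e=u-u_h$, and let $\phi\in H_0^1(\Omega)$ solve $-\Delta\phi=e$. Then $Z\phi=0$, so $b_h(e,\phi)=0$. By (2.14),
$$
A_h(\phi,e)=\|e\|_\Omega^2-\beta\varepsilon^2(e,\Delta e)_\Omega.
$$
Let $\phi_h$ be the approximation of $\phi$ from Lemma 2.6 with $s=1+\sigma$. Galerkin orthogonality gives
$$
\|e\|_\Omega^2=A_h(\phi-\phi_h,e)+\beta\varepsilon^2(e,\Delta e)_\Omega
\lesssim(\varepsilon^\sigma+\varepsilon)\|e\|_\Omega\,|\!|\!|e|\!|\!|.
$$
This proves the $L^2$ estimate.

Finally, let $u$ be analytic near a finite union $K$ of closed cubes containing $\overline\Omega$. By the Bernstein–Walsh–Siciak theorem [21], there are $q_p\in\mathbb P_p$ that converge to $u$ uniformly on $K$ at a geometric rate. Markov's inequality applied to $q_{p+1}-q_p$ gives geometric convergence in $C^2(\overline\Omega)$. Since $g_h$ vanishes on $u-q_p$,
$$
|\!|\!|u-q_p|\!|\!|\lesssim\varepsilon^{-1/2}\|u-q_p\|_{C^2(\overline\Omega)}.
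$$
Insert this in (2.17). ∎

For $s\le p+1$ and $\sigma=1$, the rates in (2.18) are $\varepsilon^{s-1}$ and $\varepsilon^s$. Since $\dim V_h\sim\varepsilon^{-d}$, they are the orders of the Kolmogorov widths of the unit ball of $H^s(\Omega)$ in $H^1(\Omega)$ and $L^2(\Omega)$.

### 2.6. Condition number estimates

We write $\operatorname{cond}$ for the ratio of the largest to the smallest eigenvalue.

**Theorem 2.8.** *For each $T$, choose a basis of $\mathbb P_p$ that is orthonormal for $\langle\cdot,\cdot\rangle_{\varepsilon,\omega_T}$. Then the stiffness matrix $\mathcal A$ of $A_h$ satisfies*
$$
\operatorname{cond}(\mathcal A)\lesssim p^2h^{-2}.
$$
*In any elementwise basis, the same bound holds for $\mathcal D^{-1}\mathcal A$, where $\mathcal D$ is the elementwise block diagonal of $\mathcal A$.*

*Proof.* In the orthonormal basis, the coefficient vector of $v$ has Euclidean norm $\|v\|_*$. By (2.10), $A_h(v,v)\lesssim\|v\|_*^2$.

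For the lower bound, apply (2.8) to the components of $\nabla v_T$ and use Corollary 2.3:
$$
\varepsilon^2\|D^2v\|_\Omega^2\lesssim p^2\sum_T\|\nabla v_T\|_{\omega_T}^2\lesssim p^2|\!|\!|v|\!|\!|^2.
$$
Since $p\le\varepsilon^{-1}$, another use of Corollary 2.3 gives
$$
\|v\|_*^2\lesssim|v|_{g_h}^2+\varepsilon^{-2}\|v\|_\Omega^2+\|\nabla v\|_\Omega^2+\varepsilon^2\|D^2v\|_\Omega^2
\lesssim\varepsilon^{-2}A_h(v,v).
$$
This proves the first claim.

Let $v^{(T)}$ be the family with component $v_T$ at $T$ and zero elsewhere. Each element is coupled to boundedly many others, so
$$
A_h(v,v)\lesssim\sum_TA_h(v^{(T)},v^{(T)})\lesssim\|v\|_*^2\lesssim\varepsilon^{-2}A_h(v,v).
$$
The sum is the quadratic form of $\mathcal D$. ∎

**Remark 2.9.** For small $h$, the bound on $\operatorname{cond}(\mathcal A)$ is attained. The indicator of an element far from $\Gamma$ satisfies $|v|_{g_h}\gtrsim\|v\|_*$. The approximation of a fixed nonzero function in $C_c^\infty(\Omega)$ satisfies $A_h(v,v)\lesssim1$ and $\|v\|_*\gtrsim\varepsilon^{-1}$.

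### 2.7. Ghost penalty realizations for geometry-independent bases

The basis in Theorem 2.8 depends on $\Omega$. We now consider bases that are orthonormal in $L^2(T)$ or in $L^2(2Q_T)$. For the latter one can take products of Legendre polynomials.

#### 2.7.1. An obstruction for local ghost penalties

Fix $M$. Call a penalty *local* if $G_h=\sum_PG_P$, where each $P$ is a set of active elements whose union has diameter at most $Mh$, and $G_P$ is a symmetric positive semidefinite form that depends only on $(v_T)_{T\in P}$. Call it *exact* if $|q|_{G_h}=0$ for every global polynomial $q\in\mathbb P_p$. The face-based and projection-based penalties of [10] are local and exact for every choice of their parameters.

Assumptions EP1 and EP4 of [10] read
$$
\|\nabla v\|_{\mathcal T_h}\le C_1\big(\|\nabla v\|_\Omega+|v|_{G_h}\big),\qquad
|v|_{G_h}\le C_4h^{-1}\|v\|_{\mathcal T_h}, \tag{2.19}
$$
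where $\|\cdot\|_{\mathcal T_h}$ is taken over whole elements. We need only the following consequence of their weak consistency assumption EP2:
$$
|q|_{G_h}=O(h^p)\quad\text{as }h\to0,\qquad\text{for each fixed }q\in\mathbb P_p. \tag{2.20}
$$
Indeed, EP2 gives this bound for the elementwise $L^2$ projection of $Eq$. Since $Eq-q$ vanishes on $\Omega$, the Bramble–Hilbert lemma gives $\|Eq-q\|_{\mathcal T_h}=O(h^{p+1})$, and EP4 bounds the difference. The constant in (2.20) may depend arbitrarily on $p$.

Let $\Omega$, which may be smooth, coincide with $\{x_d<0\}$ in $(-1,1)^d$. Use the Kuhn triangulation of a cubic grid in which $\{x_d=0\}$ bisects a layer of cubes. Along this flat piece there are no small cuts: each cut simplex has at least the fraction $2^{-d}$ of its volume in $\Omega$.

**Theorem 2.10.** *In this configuration there are $c,h_0>0$, independent of $p\ge2$ and of the local penalty $G_h$, with the following properties.*

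*(i) If (2.19) and (2.20) hold, then $C_1(p+C_4)\ge c\,e^{cp}$ for all sufficiently small $h$.*

*(ii) Let $G_h$ be exact and $h\le h_0$. Let $a$ be either $A_h$ or the interior penalty form of [10],*
$$
a(v,w)=(\nabla v,\nabla w)_\Omega-b_h(v,w)-b_h(w,v)+\gamma h^{-1}\big(([v],[w])_{\mathcal F_h\cap\Omega}+(v,w)_\Gamma\big),
$$
*with any $\gamma\ge1$. If $a+G_h$ is positive definite, its matrix has condition number at least $c\,e^{cp}$ in either of the two orthonormal bases.*

*Proof.* Fix $x_0\in[-\frac12,\frac12]^{d-1}\times\{0\}$ and use the coordinates $y=(y',y_d)=(x-x_0)/h$. Put $K=8\sqrt d$, so that $\operatorname{diam}(2Q_T)=Kh$. Set $L=M+3K$ and $R=L+K$, and let $h_0=1/(4R)$. With $\nu=\lfloor p/2\rfloor$, define
$$
q=\Big(1+\frac{y_d-|y'|^2}{R+R^2}\Big)^{\nu}\in\mathbb P_p.
$$
On the set $\{|y|\le R,\ y_d\le|y'|^2\}$ we have $|D_y^jq|\lesssim p^j$ for $j\le2$. Within $\{|y|\le R\}$, this set contains both $\Omega$ and $\{y_d\le K,\ |y|\ge2K\}$.

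The active elements reach the height $y_d=\tau:=1/(2\sqrt d)$. On $\{\tau/2<y_d<\tau,\ |y'|^2<\tau/4\}$, both $q$ and $\partial_{y_d}q$ are $\gtrsim\rho^\nu$, where $\rho=1+\tau/(4R+4R^2)>1$.

Let $\mathcal S$ be the set of active elements that meet $\{|y|\le L\}$. Let $v_T=q$ for $T\in\mathcal S$ and $v_T=0$ otherwise. Let $v^o$ retain only those components whose element lies in $\{|y|>3K\}$. The bounds on $q$ give
$$
\begin{gathered}
\|v\|_{\mathcal T_h}\gtrsim\rho^\nu h^{d/2},\qquad
\|\nabla v\|_{\mathcal T_h}\gtrsim\rho^\nu h^{d/2-1},\\
\|\nabla v\|_\Omega\lesssim p\,h^{d/2-1},\qquad
\sum_T\|v_T^o\|_{2Q_T}^2\lesssim h^d.
\end{gathered} \tag{2.21}
$$
A patch $P\not\subset\mathcal S$ lies in $\{|y|>3K\}$, so $v=v^o$ on it. Therefore
$$
|v|_{G_h}^2\le\delta(x_0)+|v^o|_{G_h}^2,\qquad
\delta(x_0)=\sum_{P\subset\mathcal S}G_P(q,q). \tag{2.22}
$$

(i) The coefficients of $q$ in the monomials $x^\alpha$ are at most $C(p)h^{-p}$ in modulus. Choose $\gtrsim h^{1-d}$ points $x_0$ with disjoint sets $\mathcal S$. By (2.20), for fixed $p$,
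$$
\sum_{x_0}\delta(x_0)\le C(p)h^{-2p}\sum_{|\alpha|\le p}|x^\alpha|_{G_h}^2=O(1).
$$
Hence some $x_0$ has $\delta(x_0)=O(h^{d-1})$, which is at most $h^{d-2}$ for small $h$. Inserting (2.21) and (2.22) in (2.19) gives $\rho^\nu\lesssim C_1(p+C_4)$.

(ii) Now $\delta(x_0)=0$. Put $\gamma=1$ if $a=A_h$. The form $a$ involves only values in $\overline\Omega$, so
$$
|a(v,v)|+|a(v^o,v^o)|\lesssim(p^2+\gamma)h^{d-2}.
$$
Testing with the indicator of an interior element gives $\lambda_{\max}\gtrsim\gamma h^{-2}$. By (2.21) and (2.22),
$$
\lambda_{\min}\rho^{2\nu}h^d\lesssim a(v,v)-a(v^o,v^o)+(a+G_h)(v^o,v^o)\lesssim p^2\lambda_{\max}h^d.
$$
Thus $\lambda_{\max}/\lambda_{\min}\gtrsim p^{-2}\rho^{2\nu}$. ∎

#### 2.7.2. An extension-based ghost penalty

To avoid the obstruction we give up exactness. We also do not ask for EP1: conditioning needs only control of the $L^2$ norm outside $\Omega$ by the energy, which leaves a factor $h^{-1}$ to spare.

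By (2.1) and (2.4), each $\omega_T$ contains a ball $B_T$ of radius $\gtrsim h$. Chebyshev's growth bound, together with the inequalities of Nikolskii and Markov, gives $\Lambda\ge2$ such that
$$
\|q\|_{k,h,3Q_T}\le C_k\Lambda^m\|q\|_{B_T},\qquad q\in\mathbb P_m,\quad m\ge0. \tag{2.23}
$$
The number $\Lambda$ does not depend on $k$, because powers of $m$ are bounded by $C_k2^m$.

Let $m\ge0$ be the largest integer with
$$
\Lambda^m\le\min\{p,h^{-1}\}.
$$
In particular $m\le p$. Let $\Pi_T$ be the $L^2(B_T)$ projection onto $\mathbb P_m$. Choose $\chi_T\in C_c^\infty(3Q_T)$ with $\chi_T=1$ on $2Q_T$ and $|D^j\chi_T|\le C_jh^{-j}$. For $v\in L^2(\Omega)$ define
$$
E_Tv=\Pi_Tv+E\big(\chi_T(v-\Pi_Tv)\big).
$$
Then $E_Tv=v$ on $2Q_T\cap\Omega$, and
$$
\|E_Tv\|_{2Q_T}\lesssim\|v\|_{3Q_T\cap\Omega}+\|\Pi_Tv\|_{3Q_T}\lesssim\Lambda^m\|v\|_{3Q_T\cap\Omega}. \tag{2.24}
$$
If $\Lambda^p\le h^{-1}$, set $t_h=0$. Otherwise set
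$$
t_h(v,w)=\sum_T(v_T-E_Tv,\ w_T-E_Tw)_{2Q_T}.
$$
This penalty is local, since $E_Tv$ depends only on the values of $v$ in $3Q_T\cap\Omega$.

**Theorem 2.11.** *Replace $A_h$ by $A_h+t_h$ in (2.6). Then the estimates (2.18) remain valid for every $s\ge3/2$. In the $L^2(2Q_T)$-orthonormal basis, the stiffness matrix has condition number $\lesssim p^2h^{-2}$.*

*Proof. Approximation.* Suppose $\Lambda^p>h^{-1}$, since otherwise Theorem 2.7 applies. Let $u\in H^k(\Omega)$ with integer $k\ge2$. We claim that for each $T$ there is $q\in\mathbb P_m$ such that $w=Eu-q$ satisfies
$$
\|w\|_{k,h,3Q_T}\lesssim h^k\|Eu\|_{k,3Q_T}.
$$
If $m\ge k-1$, this is the Bramble–Hilbert lemma. If $m<k-1$, then $h^{-1}<\Lambda^k$ or $p<\Lambda^k$. Since $h^{-1}<\Lambda^p$, in both cases $h$ is bounded below in terms of $k$ and $\Lambda$, and $q=0$ will do.

As $\Pi_Tq=q$, we have
$$
E_Tu=\Pi_Tu+E(\chi_Tw)-E(\chi_T\Pi_Tw).
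$$
The first term lies in $\mathbb P_p$. By $h\le1$, (2.23) and $\Lambda^m\le p$, the other two satisfy
$$
\|E(\chi_Tw)\|_{k,h,2Q_T}\lesssim\|w\|_{k,h,3Q_T},\qquad
\|E(\chi_T\Pi_Tw)\|_{k+1,h,2Q_T}\lesssim p\|w\|_{B_T}.
$$
Apply (2.15) to them with the indices $k$ and $k+1$, respectively. We obtain $v_T\in\mathbb P_p$ with
$$
\|E_Tu-v_T\|_{\varepsilon,2Q_T}\lesssim\varepsilon^{k-1}\|Eu\|_{k,3Q_T}.
$$
Hence $\|u-v\|_*\lesssim\varepsilon^{k-1}\|u\|_{k,\Omega}$ and $\|u-v\|_\Omega\lesssim\varepsilon^k\|u\|_{k,\Omega}$. Writing $v_T-E_Tv=(v_T-E_Tu)+E_T(u-v)$ and using (2.24), we also get
$$
|v|_{t_h}\lesssim\Lambda^m\varepsilon^k\|u\|_{k,\Omega}\le\varepsilon^{k-1}\|u\|_{k,\Omega}.
$$
Thus (2.16) holds for integer $s$ with $|v|_{t_h}$ added inside the infimum. Steps 2 and 3 of Lemma 2.6 apply unchanged and give
$$
\inf_{v\in V_h}\big(|\!|\!|u-v|\!|\!|+|v|_{t_h}\big)\lesssim h^{r-1}p^{1-s}M_s(u),\qquad s\ge3/2. \tag{2.25}
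$$

*Error estimates.* We now have $A_h(u-u_h,w)=t_h(u_h,w)$ for $w\in V_h$. Coercivity applied to $u_h-v$ gives
$$
|\!|\!|u-u_h|\!|\!|+|u_h|_{t_h}\lesssim|\!|\!|u-v|\!|\!|+|v|_{t_h}\qquad\forall v\in V_h.
$$
With (2.25), this proves the energy estimate. In the duality argument, choose $\phi_h$ by (2.25). The only new term is $t_h(u_h,\phi_h)\lesssim|u_h|_{t_h}\,\varepsilon^\sigma\|e\|_\Omega$, so the $L^2$ estimate follows.

*Largest eigenvalue.* The Legendre inequality $\int_{-1}^1(1-t^2)|q'|^2\le p(p+1)\int_{-1}^1q^2$, applied along coordinate lines in nested cubes, gives $\|D^jq\|_{Q_T}\lesssim\varepsilon^{-j}\|q\|_{2Q_T}$ for $q\in\mathbb P_p$ and $j\le2$. By (2.10) and (2.24),
$$
(A_h+t_h)(v,v)\lesssim\varepsilon^{-2}\sum_T\|v_T\|_{2Q_T}^2.
$$

*Smallest eigenvalue.* Let $c_T$ be the mean of $v_T$ over $B_T$, so that $\|v_T-c_T\|_{B_T}\lesssim h\|\nabla v_T\|_{B_T}$. If $\Lambda^p\le h^{-1}$, then (2.23) applied to $v_T-c_T$ gives $\|v_T\|_{2Q_T}\lesssim\|v_T\|_{1,B_T}$.

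Otherwise, write $\Pi_Tv=c_T+\Pi_T(v-c_T)$. Using (2.23), the first inequality in (2.24), and $\Lambda^m\le h^{-1}$, we find
$$
\|v_T\|_{2Q_T}\lesssim\|v_T-E_Tv\|_{2Q_T}+\|v\|_{3Q_T\cap\Omega}+\|v_T\|_{1,B_T}+h^{-1}\|v-v_T\|_{B_T}.
$$
In both cases, (2.5) and Corollary 2.3 give $\sum_T\|v_T\|_{2Q_T}^2\lesssim(A_h+t_h)(v,v)$. ∎

The penalty $t_h$ requires the evaluation of an extension operator near $\Gamma$, and we do not claim exponential convergence for it. The method (2.6) needs only integrals over cut cells, cut faces and $\Gamma$.

## 3. Interface problems

### 3.1. Model problem

Let $\Omega_1$ and $\Omega_2=\Omega\setminus\overline\Omega_1$ be Lipschitz domains with $\overline\Omega_1\subset\Omega$. In this section $\Gamma=\partial\Omega_1$, the normal on $\Gamma$ points out of $\Omega_1$, and $[v]=v_1-v_2$ there. For constants $\kappa_1,\kappa_2>0$ we consider
$$
-\kappa_i\Delta u_i=f\ \text{ in }\Omega_i,\qquad u_2=g\ \text{ on }\partial\Omega,\qquad
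[u]=g_D,\quad[\kappa\partial_nu]=g_N\ \text{ on }\Gamma. \tag{3.1}
$$
We assume $u_i\in H^s(\Omega_i)$ with $s\ge2$.

### 3.2. A cut discontinuous Galerkin method for the interface problem

An index $i$ marks the objects of Section 2 built on $\Omega_i$, and $V_h=V_{h,1}\times V_{h,2}$. As in [10], we use the harmonic weights
$$
\alpha_1=\frac{\kappa_2}{\kappa_1+\kappa_2},\qquad
\alpha_2=\frac{\kappa_1}{\kappa_1+\kappa_2},\qquad
\hat\kappa=\alpha_1\kappa_1=\alpha_2\kappa_2,
$$
and the dual average $\langle w\rangle=\alpha_2w_1+\alpha_1w_2$. Define
$$
\begin{aligned}
b_h(v,w)={}&\sum_i\kappa_i(\{\partial_nv_i\},[w_i])_{\mathcal F_{h,i}\cap\Omega_i}
+\hat\kappa(\partial_nv_1+\partial_nv_2,[w])_\Gamma+\kappa_2(\partial_nv_2,w_2)_{\partial\Omega},\\
s_h(v,w)={}&\sum_i\kappa_is_{h,i}^\circ(v_i,w_i)+\hat\kappa\,j_\Gamma([v],[w])+\kappa_2\,j_{\partial\Omega}(v_2,w_2)\\
&+\frac{\varepsilon}{\kappa_1+\kappa_2}([\kappa\partial_nv],[\kappa\partial_nw])_\Gamma.
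\end{aligned}
$$
Related penalties on the flux jump and the tangential jump appear in [24] and [6]. The discrete solution satisfies $A_h(u_h,w)=l_h(w)$ for all $w\in V_h$, where
$$
\begin{aligned}
A_h(v,w)&=(\kappa\nabla v,\nabla w)_\Omega-b_h(v,w)-b_h(w,v)+\beta s_h(v,w),\\
l_h(w)&=(f,w)_\Omega+(g_N,\langle w\rangle)_\Gamma-b_h(w,u)+\beta s_h(u,w).
\end{aligned}
$$
By (3.1), the last two terms of $l_h$ involve only the data $f,g,g_D,g_N$. The energy norm is $|\!|\!|v|\!|\!|^2=\|\kappa^{1/2}\nabla v\|_\Omega^2+|v|_{s_h}^2$.

### 3.3. Stability and convergence properties

**Theorem 3.1.** *There is $\beta_0$ such that, for fixed $\beta\ge\beta_0$, the discrete problem is uniquely solvable and*
$$
|\!|\!|u-u_h|\!|\!|\lesssim\frac{h^{r-1}}{p^{s-1}}\sum_{i=1}^2\kappa_i^{1/2}\|u_i\|_{s,\Omega_i},\qquad r=\min\{s,p+1\}.
$$
*Neither $\beta_0$ nor the hidden constant depends on $h$, $p$, the cut, $\kappa_1$ or $\kappa_2$.*

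*Proof.* We work in $(H^2(\Omega_1)\times H^2(\Omega_2))+V_h$. On $\Gamma$ we have
$$
[\kappa\,\partial_nv\,z]=\hat\kappa(\partial_nv_1+\partial_nv_2)[z]+[\kappa\partial_nv]\langle z\rangle.
$$
For $z$ with components in $H^1$, formula (2.11) on the two subdomains therefore gives
$$
\begin{aligned}
b_h(v,z)={}&(\kappa\nabla v,\nabla z)_\Omega+(\kappa\Delta v,z)_\Omega\\
&-\sum_i\kappa_i([\partial_nv_i],\{z_i\})_{\mathcal F_{h,i}\cap\Omega_i}-([\kappa\partial_nv],\langle z\rangle)_\Gamma.
\end{aligned} \tag{3.2}
$$
Taking $v=u$ proves consistency.

Given $w$, apply Lemma 2.2 on each subdomain, with liftings $\mathcal L_{\Omega_i}$. Let $\mu=-\alpha_2[\tilde w]$ on $\Gamma$ and $\mu=\tilde w_2$ on $\partial\Omega$, and set
$$
z_1=w_1-\tilde w_1+\alpha_1\mathcal L_{\Omega_1}[\tilde w],\qquad
z_2=w_2-\tilde w_2+\mathcal L_{\Omega_2}\mu.
$$
Then $w-z\in H_0^1(\Omega)$, so $b_h(v,w)=b_h(v,z)$. The liftings cancel in the dual average, so $\langle z\rangle=\langle w-\tilde w\rangle$.

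The weights satisfy
$$
\kappa_i\alpha_i^2\le\hat\kappa\le\kappa_i,\qquad
(\kappa_1+\kappa_2)\alpha_2^2\le\kappa_1,\qquad
(\kappa_1+\kappa_2)\alpha_1^2\le\kappa_2.
$$
Parts (a) and (b) of Lemma 2.2 therefore give
$$
\sum_i\kappa_iN_i(z_i)^2+\frac{\kappa_1+\kappa_2}{\varepsilon}\|\langle z\rangle\|_\Gamma^2\lesssim|w|_{s_h}^2.
$$
In particular, $|\!|\!|w|\!|\!|=0$ forces $z=0$, and then $w=0$. The Cauchy–Schwarz inequality in (3.2) now yields (2.13) with a constant independent of $\kappa$. Coercivity and continuity follow as in Proposition 2.4.

Finally, (2.7), $\hat\kappa\le\kappa_i$ and $\kappa_i^2/(\kappa_1+\kappa_2)\le\kappa_i$ give
$$
|\!|\!|w|\!|\!|^2\lesssim\sum_i\kappa_i\|w_i\|_{*,i}^2.
$$
Céa's lemma and (2.16) on each subdomain complete the proof. ∎
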